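\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Gr}{Gr_{\frac{\infty}{2}}}

\begin{document}

\title{Semi-infinite Hodge structures as spectral subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barannikov's theorem that a non-commutative deformation
of a complex manifold determines a semi-infinite Hodge structure. On the level
of forms, the subspace attached to a Maurer--Cartan element $\gamma$ is the
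non-negative spectral subspace of $\hbar\partial_\hbar+\hbar^{-1}i_\gamma$. This
operator is affine in $\gamma$, and one commutator shows that gauge
transformations conjugate it by automorphisms homotopic to the identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the period map on the moduli space $\M$ of
non-commutative deformations of a complex manifold $X$.

A point $\phi$ of $\M$ is a gauge class of solutions $\gamma$ of the
Maurer--Cartan equation in polyvector fields. Barannikov attached to $\gamma$
the space of cohomology classes of closed elements of the form
\[
\exp(\hbar^{-1}i_\gamma)(x_0+x_1\hbar+x_2\hbar^2+\ldots),
\]
where the $x_k$ are differential forms. The main theorem of \cite{B1} (Theorem
4.2 there) says that this space depends only on $\phi$, that it is a point
$L(\phi)$ of a semi-infinite Grassmannian, and that for a deformation of complex
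structure it is the Hodge filtration. Theorem 5.1 there adds Griffiths
transversality. We prove both results, for arbitrary graded bases and with no
compactness or K\"ahler assumption.

The principal point is gauge invariance. In \cite{B1} one first conjugates the
differential by $\exp(\hbar^{-1}i_\gamma)$, using the Maurer--Cartan equation.
One then varies the exponential under a first-order gauge transformation,
expresses the result through the twisted differential, and follows a cocycle
through this identity. The passage to finite gauge transformations is left to
the reader. The Grassmannian condition is obtained separately, from a basis of
cohomology made of $\partial,\db$-zigzags. Later constructions of formal period
maps, classical and generalized, are due to Fiorenza and Manetti
\cite{FM1,FM2,FM3}, Fiorenza and Martinengo \cite{FMa}, and Bandiera and Manetti
\cite{BM}. They obtain gauge invariance from a morphism of $L_\infty$ or
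differential graded Lie algebras into a mapping cone or a homotopy fibre. This
gives further information, for instance on obstructions, which we do not pursue.

We replace the exponential by the operator
\[
N_\gamma=\hbar\partial_\hbar+\hbar^{-1}i_\gamma ,
\]
whose non-negative eigenspaces span the same subspace. Like the gauge action,
$N_\gamma$ is affine in $\gamma$. The commutator (\ref{key}) therefore gives
invariance under finite gauge transformations at once. The proof needs no twisted
differential, no zigzags and no homotopy theory of Lie algebras. It does not even
use the Maurer--Cartan equation.

The ingredients are familiar. For a function $\gamma$, the operator $N_\gamma$ is
essentially the usual connection in the $\hbar$-direction on a twisted de Rham
complex; for such connections in our setting see \cite[\S5.7]{B2} and
\cite{KKP}. Describing a filtration by a grading operator is classical, and so is
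viewing the gauge action as conjugation of $\db+\gamma$ (cf.\ \cite{GM}). The
homotopy $\hbar^{-1}i_\alpha$ occurs in Barannikov's first-order identity, and
exponentials of null-homotopic operators serve the same purpose as here in
\cite[\S2]{FM2}. What seems to be new is to describe the subspace by $N_\gamma$
and to let the gauge group act on this operator.

The note is arranged as follows. In \S\ref{moduli} and \S\ref{gm} we fix
notation. The main theorem is proved in \S\ref{main}, and transversality, by the
same Leibniz rule as in \cite{B1}, in \S\ref{griffiths}. Nothing in these proofs
depends on \S\ref{periods}, where we recover by known arguments the freeness of
$L(\phi)$ in the K\"ahler case and the differential equation for quantum periods.
The comparison of that equation with Gromov--Witten invariants of complete
intersections is a theorem of \cite{B2}. It is only quoted in \cite{B1}, and we
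do not reprove it.

\section{Moduli space of non-commutative deformations}\label{moduli}

Let $X$ be a complex manifold of dimension $n$, let $\Omega$ be its algebra of
smooth complex forms, and put $H=H^*(X,\C)$. Let $R$ be a $\Z$-graded Artin
algebra with maximal ideal $\m$ and residue field $\C$. A subscript $R$ means
tensor product with $R$. Commutators are graded and the Koszul sign rule is
understood.

\subsection{$A_\infty$-deformations}
Put $P=\bigoplus_{p,q}\Omega^{0,q}(X,\Lambda^pT)$, graded by $q-p$. With $\db$
and the Schouten--Nijenhuis bracket, $P[-1]$ is a differential graded Lie
algebra. An element $a\in P$ acts on $\Omega$ by the operator $i_a$, which
contracts with the polyvector part and multiplies by the $(0,q)$-part. We use the
standard Cartan formulas: for $a,b,\gamma\in P_R$ with $\gamma$ even,
\begin{equation}\label{cartan}
[i_a,i_b]=0,\qquad [\db,i_a]=i_{\db a},\qquad
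[[\partial,i_a],i_\gamma]=[[\partial,i_\gamma],i_a]=i_{[\gamma,a]} .
\end{equation}
The signs are those of \cite{B1}. See also \cite[\S4]{FM2}, where the
differential and the bracket both have the opposite sign.

Each $\alpha\in(P\otimes\m)^{-1}$ defines an affine vector field
\begin{equation}\label{gauge}
\dot\gamma=\db\alpha+[\gamma,\alpha]
\end{equation}
on $(P\otimes\m)^0$. Its flow $\gamma\mapsto\gamma^{s\alpha}$ is polynomial in
$s$, and the maps $\gamma\mapsto\gamma^\alpha$ are the gauge transformations.

\begin{defn*}[\cite{BK,B1}]
$\M(R)$ is the set of solutions $\gamma\in(P\otimes\m)^0$ of
$\db\gamma+\frac12[\gamma,\gamma]=0$, modulo gauge transformations.
\end{defn*}

\subsection{Complex structures}
Deformations of complex structure $\phi\in\M^{cs}(R)$ are represented by
solutions $\gamma\in\Omega^{0,1}(X,T)\otimes\m$ of degree zero. In local
coordinates the new $(1,0)$-forms are spanned by $\theta^j=dz^j+i_\gamma dz^j$.
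Let $\Omega^{p,q}_\gamma\subset\Omega_R$ consist of the forms of degree $p$ in
the $\theta^j$ and degree $q$ in the $d\bar z^j$. For $r\in\frac12\Z$ put
\[
\Omega_\gamma^{\geq r}=\bigoplus_{\frac{p-q}{2}-r\,\in\,\Z_{\geq0}}
\Omega^{p,q}_\gamma .
\]
The Hodge filtration $F^{\geq r}(\phi)\subset H_R$ consists of the classes of
closed forms in $\Omega^{\geq r}_\gamma$. In degree $k\equiv2r\pmod 2$ it is the
usual $F^{r+k/2}$.\footnote{This is the filtration used in the proof in
\cite{B1}. Formula (4.1) there writes it with classes of pure type. For compact
K\"ahler $X$ this is the same, see Remark \ref{pure}. In general classes of pure
type do not span $H$, as $H^1$ of a Hopf surface shows.}

\section{Gauss--Manin local system}\label{gm}

Consider the complex
\[
V=\Omega_R((\hbar)),\qquad D=\db+\hbar\partial ,
\]
with the $\hbar$-adic topology. Let $\mu$ act on $\Omega^{p,q}$ as
$\frac{p-q}{2}$ and put $l_\hbar=\hbar^{-\mu}$. Then
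$l_\hbar Dl_\hbar^{-1}=\hbar^{1/2}d$, so $l_\hbar$ identifies the cohomology of
$V$ with
\[
\HH_R=H^{\mathrm{even}}_R((\hbar))\oplus
\hbar^{1/2}H^{\mathrm{odd}}_R((\hbar)).
\]
We write $[x]\in\HH_R$ for the class of a closed element $x\in V$. For a subspace
$\Lambda\subset V$ we write $[\Lambda]$ for the set of classes of its closed
elements.

A derivation $v$ of $R$ acts on the coefficients of $V$ and satisfies $[v,D]=0$.
The induced action on the coefficients of $\HH_R$ is the Gauss--Manin connection
$\nabla_v$.

\section{Semi-infinite Hodge structure}

\subsection{The Grassmannian}
Following \cite{B1}, a point of $\Gr(R)$ is an $R[[\hbar]]$-submodule
$L\subset\HH_R$ such that $L[\hbar^{-1}]=\HH_R$. (It is assumed there that
$\dim H<\infty$; we shall not need this.) The Hodge filtration $F$ corresponds to
the point
\[
L^F=\Bigl\{\sum_r x_r\hbar^{-r}\in\HH_R\ :\ x_r\in F^{\geq r}\Bigr\}.
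\]

\begin{defn*}[\cite{B1}]
For $\gamma\in(P\otimes\m)^0$ put
\begin{equation}\label{def}
E_\gamma=\exp(\hbar^{-1}i_\gamma),\qquad
\Lambda_\gamma=E_\gamma\,\Omega_R[[\hbar]],\qquad
L(\gamma)=[\Lambda_\gamma].
\end{equation}
\end{defn*}

\subsection{The grading operator and the main theorem}\label{main}

\begin{prop}\label{spectral}
$\Lambda_\gamma$ is the closure in $V$ of the sum of the eigenspaces of
\[
N_\gamma=\hbar\partial_\hbar+\hbar^{-1}i_\gamma
\]
with eigenvalues $0,1,2,\ldots$
\end{prop}

\begin{proof}
This is clear for $\gamma=0$. In general
$N_\gamma=E_\gamma N_0E_\gamma^{-1}$, and $E_\gamma^{\pm1}$ are continuous
because they are polynomials in $\hbar^{-1}$.
\end{proof}

\begin{thm}[Barannikov]\label{thm}
Let $\phi\in\M(R)$.
\begin{enumerate}
\item[(a)] The module $L(\phi):=L(\gamma)$ is the same for all representatives
$\gamma$ of $\phi$.
\item[(b)] $L(\phi)\in\Gr(R)$.
\item[(c)] If $\phi\in\M^{cs}(R)$, then $L(\phi)=L^{F(\phi)}$.
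\end{enumerate}
\end{thm}

\begin{proof}
(a) For $\alpha\in(P\otimes\m)^{-1}$ consider the continuous nilpotent operator
\[
B=[D,\hbar^{-1}i_\alpha]=\hbar^{-1}i_{\db\alpha}+[\partial,i_\alpha].
\]
We have $[B,\hbar\partial_\hbar]=\hbar^{-1}i_{\db\alpha}$ and, by (\ref{cartan}),
$[B,i_\gamma]=i_{[\gamma,\alpha]}$. Hence, for every $\gamma\in(P\otimes\m)^0$,
\begin{equation}\label{key}
[B,N_\gamma]=\hbar^{-1}i_{\db\alpha+[\gamma,\alpha]} .
\end{equation}
The right side is the derivative of $N_\gamma$ along (\ref{gauge}). Thus
$e^{-sB}N_{\gamma^{s\alpha}}e^{sB}$ is constant in $s$, and
$N_{\gamma^\alpha}=e^BN_\gamma e^{-B}$. Proposition \ref{spectral} gives
$\Lambda_{\gamma^\alpha}=e^B\Lambda_\gamma$. Since $B$ commutes with $D$ and
sends closed elements to exact ones, $e^B$ is an automorphism of the complex $V$
which induces the identity on cohomology. So
$[\Lambda_{\gamma^\alpha}]=[\Lambda_\gamma]$.

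(b) $L(\gamma)$ is an $R[[\hbar]]$-module because $\Lambda_\gamma$ is one. If
$x\in V$ is closed, then $E_\gamma^{-1}x$ has a pole of some finite order $k$.
Hence $\hbar^kx\in\Lambda_\gamma$ and $[x]\in\hbar^{-k}L(\gamma)$.

(c) Here $i_\gamma$ has type $(-1,1)$, so
\[
l_\hbar N_\gamma l_\hbar^{-1}=\hbar\partial_\hbar+\mu+i_\gamma .
\]
The operator $\mu+i_\gamma$ is a derivation of $\Omega_R$. It kills functions,
multiplies $\theta^j$ by $\frac12$ and multiplies $d\bar z^j$ by $-\frac12$.
Therefore $l_\hbar N_\gamma l_\hbar^{-1}$ acts on
$\hbar^{-r}\Omega^{p,q}_\gamma$ as $\frac{p-q}{2}-r$. By Proposition
\ref{spectral}, $l_\hbar\Lambda_\gamma$ consists of the series
$\sum_r x_r\hbar^{-r}$ with $x_r\in\Omega_\gamma^{\geq r}$. Such a series is
closed exactly when every $x_r$ is closed, and the classes so obtained form
$L^{F(\phi)}$.
\end{proof}

\begin{rem}
The operator $N_\gamma$ does not commute with $D$, and it need not. It is used
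only to single out a subspace of $V$.
\end{rem}

\begin{rem}[Pro-Artin bases]\label{pro}
Over $R=\varprojlim R_k$, $R_k=R/\m^k$, points of the Grassmannian are defined in
\cite{B1} as projective limits of points over the Artin algebras $R_k$. Let
$\phi_k$ be the reduction of $\phi$. By (\ref{def}), reduction maps
$L(\phi_{k+1})$ into $L(\phi_k)$, so the theorem applied at each level gives the
point $L(\phi)=\varprojlim L(\phi_k)$. One may also apply (\ref{def}) directly in
the $\m$-adically completed complex. Then (a) and (c) hold as well, since the
equality $\Lambda_{\gamma^\alpha}=e^B\Lambda_\gamma$, the homotopy formula
$e^B-1=[D,\hbar^{-1}i_\alpha\sum_{j\geq1}B^{j-1}/j!]$ and the description of
$l_\hbar\Lambda_\gamma$ all pass to the limit.

Condition (b) is checked at the Artin levels, here as in \cite{B1}. In this
generality one cannot also require the transition maps to be onto. For $X=\C$,
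$R=\C[[t]]$ and $\gamma=tz$, the module $L(\phi_k)$ consists of the constants
$c\in R_k((\hbar))$ for which $e^{-tz/\hbar}c$ has no pole, so it is the ideal
$(t,\hbar)^{k-1}\subset R_k[[\hbar]]$. For compact K\"ahler $X$ the transition
maps are onto and the two constructions agree, see Remark \ref{pure}.
\end{rem}

\section{Griffiths transversality}\label{griffiths}

\begin{thm}[Barannikov]\label{trans}
For every $\phi\in\M(R)$ and every derivation $v$ of $R$ one has
$\nabla_vL(\phi)\subset\hbar^{-1}L(\phi)$.
\end{thm}

\begin{proof}
Let $x\in\Omega_R[[\hbar]]$ be such that $E_\gamma x$ is closed. Then
$v(E_\gamma x)$ is closed. Since $[v,i_\gamma]=i_{v\gamma}$ commutes with
$i_\gamma$,
\begin{equation}\label{leibniz}
\hbar\,v(E_\gamma x)=E_\gamma(i_{v\gamma}x+\hbar\,vx)\in\Lambda_\gamma .
\end{equation}
Over a pro-Artin base $v$ sends $\m^{k+1}$ into $\m^k$, and the same formula
gives $\hbar\nabla_vL(\phi_{k+1})\subset L(\phi_k)$.
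\end{proof}

\section{Quantum periods of Calabi--Yau manifolds}\label{periods}

We close with the application made in \cite{B1}. The proof of Proposition
\ref{free} is the standard $\partial\db$-argument (cf.\ \cite{BK,FM2}), and the
proof of Proposition \ref{pf} is Barannikov's, slightly condensed.

\subsection{K\"ahler manifolds}
Let $X$ be compact K\"ahler. We use two facts from Hodge theory (see
\cite{DGMS}). There are closed forms $\omega_a$ of pure types $(p_a,q_a)$ which
give a basis both of $H$ and of $H(\Omega,\db)$. A form which is
$\partial$-exact and $\db$-closed is $\db\partial$-exact.

\begin{prop}\label{free}
$L(\phi)$ is a free $R[[\hbar]]$-module, with a basis $\{e_a\}$ which reduces
modulo $\m$ to $\{[\omega_a]\}\subset\HH_\C$.
\end{prop}

\begin{proof}
By (\ref{cartan}) and the Maurer--Cartan equation,
\[
E_\gamma^{-1}DE_\gamma
=D+[\partial,i_\gamma]+\hbar^{-1}i_{\db\gamma+\frac12[\gamma,\gamma]}
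=\delta+\hbar\partial,\qquad\text{where }\delta=\db+[\partial,i_\gamma].
\]
In particular $\delta^2=0$. We construct
$\tilde\omega_a\in\omega_a+\partial(\Omega\otimes\m)$ with
$\delta\tilde\omega_a=0$ by successive corrections of $\omega_a$. Suppose that
$\delta\tilde\omega_a\in\Omega\otimes\m^k$. This form is $\partial$-exact, and it
is $\db$-closed modulo $\m^{k+1}$. So modulo $\m^{k+1}$ it equals
$\db\partial\beta$ for some $\beta\in\Omega\otimes\m^k$, and we subtract
$\partial\beta$ from $\tilde\omega_a$.

The resulting $\tilde\omega_a$ generate the cohomology of
$(\Omega_R[[\hbar]],\delta+\hbar\partial)$. Indeed, let
$J=(\m,\hbar)\subset R[[\hbar]]$. A cocycle with coefficients in $J^k$ is
$\db$-closed modulo $J^{k+1}$. Modulo $J^{k+1}$ it is therefore a combination of
the $\tilde\omega_a$ plus $(\delta+\hbar\partial)y$, where the combination and
$y$ have coefficients in $J^k$. Subtract these and repeat; the process converges
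$J$-adically.

Hence the classes $e_a=[E_\gamma\tilde\omega_a]$ generate $L(\phi)$. Modulo the
nilpotent ideal $\m$ they are a basis of $\HH_\C$ over $\C((\hbar))$, so they are
a basis of $\HH_R$ over $R((\hbar))$.
\end{proof}

\begin{rem}\label{pure}
The $\tilde\omega_a$ are built order by order. So over a pro-Artin base both
constructions of Remark \ref{pro} give the free module with basis $\{e_a\}$, and
its reduction to $R_k$ is $L(\phi_k)$.

If $\phi\in\M^{cs}(R)$, then $\delta$ has type $(0,1)$ and $\tilde\omega_a$ can
be taken of type $(p_a,q_a)$. In this case
$l_\hbar E_\gamma\tilde\omega_a=\hbar^{(q_a-p_a)/2}e^{i_\gamma}\tilde\omega_a$,
with $e^{i_\gamma}\tilde\omega_a\in\Omega_\gamma^{p_a,q_a}$. By Theorem
\ref{thm}(c), $F^{\geq r}(\phi)$ is thus spanned by the classes of closed forms
of pure type in $\Omega_\gamma^{\geq r}$.
\end{rem}

\subsection{The differential equation}
Suppose in addition that $X$ has a holomorphic volume form $\sigma$. By
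\cite[Lemma 2.1]{BK} there is a Maurer--Cartan solution
$\gamma=\sum_at^a\gamma_a+\ldots$ over a graded power series algebra
$R=\C[[t]]$, such that the $\gamma_a$ give a basis of $H(P,\db)$. Write $L$ for
its semi-infinite subspace. Tensor products with $R$ are now completed.

Choose a $\Z_2$-graded subspace $S$ with $\HH_\C=L(0)\oplus S$ and
$\hbar^{-1}S\subset S$, for example the one defined by a filtration opposite to
the Hodge filtration. By Proposition \ref{free} this decomposition lifts to
$\HH_R=L\oplus S_R$. Hence $L\cap([\sigma]+S_R)$ has exactly one element $\Psi$.
Its components are the quantum periods.

\begin{prop}\label{pf}
The components of $(\Psi-[\sigma])\bmod\hbar^{-1}S_R$, in a homogeneous basis of
$S/\hbar^{-1}S$, are formal coordinates. In these coordinates
\[
\partial_a\partial_b\Psi=\hbar^{-1}\sum_cA_{ab}^c\,\partial_c\Psi,
\qquad A_{ab}^c\in R .
\]
\end{prop}

\begin{proof}
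Put $K=L\cap\hbar S_R$. Since $\HH_R=L\oplus S_R=\hbar L\oplus\hbar S_R$, the
projections $K\to L/\hbar L$ and $K\to\hbar S_R/S_R$ are isomorphisms. By Theorem
\ref{trans} the elements $\hbar\,\partial\Psi/\partial t^a$ lie in $K$.

Expanding $\Psi$ in the $e_a$, with $\sigma$ among the $\omega_a$, we can write
$\Psi=[E_\gamma x]$ with $x\equiv\sigma\bmod\m$. By (\ref{leibniz}), at $t=0$ the
image of $\hbar\,\partial\Psi/\partial t^a$ in
$L(0)/\hbar L(0)=H(\Omega,\db)$ is the class of $i_{\gamma_a}\sigma$. These
classes form a basis, because contraction with $\sigma$ is an isomorphism
$(P,\db)\to(\Omega,\db)$. So the $\hbar\,\partial\Psi/\partial t^a$ are an
$R$-basis of $K$. Projecting them to $\hbar S_R/S_R$, we see that the proposed
coordinates have invertible Jacobian.

In the new coordinates $\partial_a\partial_b\Psi\in\hbar^{-1}S_R$. Together with
Theorem \ref{trans} this gives $\hbar^2\partial_a\partial_b\Psi\in K$, and it
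remains to expand this element in the basis $\{\hbar\,\partial_c\Psi\}$.
\end{proof}

\end{document}
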